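\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{K_f^{S_3}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\title{Minimal Ranks in Symmetry Adapted Gram Spectrahedra\\ of Ternary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every symmetric ternary form of degree $2d$ that is a sum of squares has an $S_3$-invariant positive semidefinite Gram matrix of rank at most $d+1$ if $d\not\equiv1\pmod 3$, and at most $d+2$ if $d\equiv 1\pmod 3$. Both bounds are attained for every such $d$. This extends the rank bounds of Heaton, Ho\c sten and Shankar from smooth quartics and generic sextics to all forms of all degrees. It also shows that requiring symmetry raises the Pythagoras number of ternary forms by one in every third degree.
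\end{abstract}

\section{Introduction}

Let $f\in\R[x_1,x_2,x_3]_{2d}$ be a symmetric form which is a sum of squares (SOS). Its Gram spectrahedron $K_f$ consists of the positive semidefinite (PSD) matrices $Q$ with $f=m(x)^TQ\,m(x)$, where $m(x)$ lists a basis of the forms of degree $d$. The matrices in $K_f$ fixed by $S_3$ make up the \emph{symmetry adapted Gram spectrahedron} $\K$. In a suitable basis each of them has a trivial block, two equal standard blocks, and an alternating block. If these have ranks $r_+$, $r_E$ and $r_-$, then $Q$ writes $f$ as a sum of
\[
\operatorname{rank}Q=r_++2r_E+r_-
\]
squares in a way that respects the symmetry. We ask how small this rank can be made.

For $K_f$ the question goes back to Hilbert and has been studied in \cite{BDS,BPSV,CLR,Leep,Sch,Zhu}. Leep proved that $d+2$ squares suffice, and Scheiderer that $d+1$ can be necessary. Blekherman, Dunbar and Sinn closed the gap for $d=4,5,6$. Very recently Zhu, Cui, Wei, Zou and Nie proved that $d+1$ squares suffice for all $d\ge2$. These results say little about $\K$, because averaging over $S_3$ can multiply a rank by six. The dimension count for extreme points \cite{CLR}, applied to the blocks of Gatermann and Parrilo \cite{GP}, gives $2d+O(1)$. The closest work to ours is that of Heaton, Ho\c sten and Shankar \cite[Theorems 5.1 and 5.2]{HHS}. They find extreme points of rank $3$ in $\K$ for smooth quartics. For generic sextics they state that there are extreme points of rank $4$, and their proof excludes the smaller ranks by elimination.

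Our main result, Theorem \ref{thm:main}, gives the sharp bound in every degree. For every symmetric SOS form $f$ of degree $2d$, the spectrahedron $\K$ has an extreme point with
\[
r_++r_-\le\lfloor d/3\rfloor+1\qquad\text{and}\qquad r_E\le\lceil d/3\rceil ,
\]
and for every $d$ there is an $f$ for which $\K$ is a single matrix attaining both bounds. The largest minimal rank is therefore $d+1$ for $d\not\equiv1\pmod3$ and $d+2$ for $d\equiv1\pmod 3$.

Section \ref{sec:prelim} fixes a symmetry adapted basis and introduces a self-adjoint operator $J$ on the standard component whose square is a quadratic invariant. In Section \ref{sec:moves} we combine $J$ with Leep's factorization of matrix polynomials to lower the rank of one block without raising the others. One configuration, which occurs only when $3\mid d$, also needs the boundary method of \cite{Sch,BDS,Zhu}. Section \ref{sec:point} constructs the extremal forms. For $d\equiv1\pmod 3$ we obtain them by deforming the Gorenstein ideal of a special set of points. Section \ref{sec:main} treats quartics and sextics directly and then proves the main theorem.

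\section{Preliminaries}\label{sec:prelim}

Throughout, $R=\R[x_1,x_2,x_3]$, a subscript on a graded space denotes the degree, and
\[
a=\lfloor d/3\rfloor+1,\qquad b=\lceil d/3\rceil .
\]

\subsection{A symmetry adapted basis}

Let $\omega$ be a primitive cube root of unity, and put
\[
p=x_1+x_2+x_3,\quad z=x_1+\omega x_2+\omega^2x_3,\quad w=x_1+\omega^2x_2+\omega x_3,\quad q=zw,\quad c=\tfrac12(z^3+w^3).
\]
We view $\R[p,z,w]$ as a ring of complex-valued functions on $\R^3$. Both complex conjugation and the transposition $(2\,3)$ act on it by the involution $*$ that exchanges $z$ and $w$. The \emph{weight} of $p^iz^jw^k$ is $j-k$ modulo $3$. Let $F$ and $E$ be the real spans of the monomials of weight $0$ and $1$. Write $F=F^+\oplus F^-$ and $u=u^++u^-$ for the decomposition into eigenspaces of $*$. Then $F^+=\R[p,q,c]$ is the ring of real symmetric polynomials, and $F^-=(z^3-w^3)F^+$. For $g,h$ both in $E$ or both in $F$, set
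\[
\langle g,h\rangle=\tfrac12(gh^*+g^*h)\in F^+,\qquad |g|^2=\langle g,g\rangle .
\]
Note that $\langle F^+,F^-\rangle=0$.

Take a basis of $F_d^+$, the real and imaginary parts of a basis of $E_d$, and a basis of $\sqrt{-1}\,F_d^-$. Together they form a symmetry adapted basis of $R_d$. By Schur's lemma \cite{GP,HHS}, an invariant Gram matrix is a triple $Q=(Q_+,Q_E,Q_-)$ of symmetric tensors over $F_d^+$, $E_d$, $F_d^-$. The elements of $\K$ are the triples
\begin{equation}\label{eq:rep}
Q=\Big(\sum_i u_iu_i^T,\ \sum_j g_jg_j^T,\ \sum_k v_kv_k^T\Big)\quad\text{with}\quad f=\sum_i|u_i|^2+\sum_j|g_j|^2+\sum_k|v_k|^2 ,
\end{equation}
where $u_i\in F_d^+$, $g_j\in E_d$ and $v_k\in F_d^-$. We may \emph{rotate} each of the three lists, that is, apply an orthogonal matrix to it, without changing $Q$. We put $Q_F=Q_+\oplus Q_-$.

\begin{definition}
The \emph{type} of $Q$ is the triple of ranks of $Q_+,Q_E,Q_-$. The set $\Sigma(r_+,r_E,r_-)$ consists of all $f\in F_{2d}^+$ for which $\K$ contains a matrix of type at most $(r_+,r_E,r_-)$. An entry $\infty$ imposes no condition.
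\end{definition}

The map from PSD Gram matrices to forms is proper. Hence $\K$ is compact and the sets $\Sigma(r_+,r_E,r_-)$ are closed.

Let $\tau(u)$ be the coefficient of $z^d$ in $u\in F_d$, and let $\kappa(f)$ be the coefficient of $z^{2d}$ in $f$. Both vanish unless $3\mid d$. In \eqref{eq:rep} we have
\begin{equation}\label{eq:kappa}
\kappa(f)=\sum_i\tau(u_i)^2-\sum_k\tau(v_k)^2 .
\end{equation}

\subsection{The standard component as a module}

Define an $F^+$-linear operator $J:E\to E$ of degree one by $Jg=wg^*$.

\begin{prop}\label{prop:J}
For $g,h\in E$ and $u\in F$ we have
\[
J^2g=qg,\qquad\langle Jg,h\rangle=\langle g,Jh\rangle,\qquad\langle u,wg\rangle=\langle zu,g\rangle,\qquad\langle wg,wh\rangle=\langle Jg,Jh\rangle .
\]
The space $E$ is a free $\R[p,J]$-module with basis $z,z^4,z^7,\dots$, and $JE$ is the set of elements of $E$ divisible by $w$. The submodule generated in degrees at most $d$ is free of rank $b$. For $u\in F_d$, it contains $zu$ if and only if $\tau(u)=0$.
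\end{prop}
\begin{proof}
The identities follow by expanding both sides. The monomials of weight one in $z,w$ are $q^iz^{3j+1}=J^{2i}z^{3j+1}$ and $q^iw^{3j+2}=J^{2i+1}z^{3j+1}$, which gives the other claims.
\end{proof}

\section{Moving squares between isotypic components}\label{sec:moves}

In this section we develop the operations on $\K$ that prove the upper bound.

\subsection{Reduced matrices}

For $u\in F_d$, let $\widehat u\in\R^a$ be the coefficient vector of $u|_{w=0}$ in the monomials $p^d,p^{d-3}z^3,\dots$. The kernel of $u\mapsto\widehat u$ is $wE_{d-1}$. On $F_d^\pm$ the kernel is $qF_{d-2}^\pm$. The image of $F_d^+$ has dimension $a$, and that of $F_d^-$ has dimension $a-1$. To the matrix \eqref{eq:rep} we attach the symmetric $a\times a$ matrix
\[
\Gamma(Q)=\sum_i\widehat u_i\widehat u_i^{\,T}-\sum_k\widehat v_k\widehat v_k^{\,T},
\]
which is linear in $Q$. For $u\in F_d$, the two squares in $|u|^2=|u^+|^2+|u^-|^2$ contribute
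\begin{equation}\label{eq:gamma}
\tfrac12\big(\widehat u\,\widehat{u^*}^{\,T}+\widehat{u^*}\,\widehat u^{\,T}\big)
\end{equation}
to $\Gamma$.

Suppose that $0\ne wg\in\range Q_F$. Since $|wg|^2=|Jg|^2$, for small $\theta>0$ we can subtract $\theta\,(wg)^\pm((wg)^\pm)^T$ from $Q_\pm$ and add $\theta\,(Jg)(Jg)^T$ to $Q_E$ without leaving $\K$. We call this an \emph{exchange}. We call $Q$ \emph{reduced} if $\range Q_F\cap wE_{d-1}=0$.

\begin{prop}\label{prop:reduce}
Exchanges preserve $\Gamma$, and finitely many of them turn any $Q\in\K$ into a reduced matrix. If $Q$ is reduced of type $(r_+,r_E,r_-)$, then $\Gamma(Q)$ has inertia $(r_+,r_-)$, meaning $r_+$ positive and $r_-$ negative eigenvalues. Moreover, $r_++r_-\le a$ and $r_-\le a-1$.
\end{prop}
\begin{proof}
The first claim follows from \eqref{eq:gamma}. An exchange with the largest possible $\theta$ lowers the rank of $Q_F$. If $Q$ is reduced, then $u\mapsto\widehat u$ is injective on $\range Q_F$, and the rest follows.
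\end{proof}

\subsection{Absorbing squares}

We use the following theorem of Leep \cite{Leep}, in the form proved in \cite[Section 1]{BPSV}: \emph{a symmetric $k\times k$ matrix of real binary forms that is PSD at every real point equals $AA^T$ for a polynomial matrix $A$ of size $k\times(k+1)$.} The next lemma lets a square from another block take the place of the extra column.

\begin{lemma}\label{lem:absorb}
Let $M$ be a graded free $\R[s,t]$-module of rank $k\geq1$, generated in degrees at most $n$. Let $g_1,\dots,g_l\in M_n$ and $m\in M_{n+1}$. Then there are $g\in M_{n-1}$ and $h_1,\dots,h_k\in M_n$ such that, in the symmetric algebra of $M$ over $\R[s,t]$,
\begin{equation}\label{eq:absorb}
\sum_{j=1}^l g_j^2=(2m+t^2g)\,g+\sum_{j=1}^kh_j^2 .
\end{equation}
\end{lemma}
\begin{proof}
The symmetric algebra is a real polynomial ring. Leep's theorem gives
\[
m^2+t^2\sum_jg_j^2=y_0^2+\dots+y_k^2
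\]
with $y_j\in M$, and homogeneity forces $y_j\in M_{n+1}$.

Suppose first that $m\notin tM$. Modulo $t$, the squares of the $y_j$ add up to the nonzero square $m^2$. After a rotation we may therefore write $y_0=m+tx$ and $y_j=th_j$ for $j\ge1$. Reducing modulo $t^2$ shows that $t$ divides $mx$. Hence $x=tg$, and \eqref{eq:absorb} follows.

If $m\in tM$, approximate it by elements outside $tM$. The $y_j$ stay bounded because the sum of their squares does, so we can pass to a limit.
\end{proof}

Apply the lemma with $(s,t)=(p,J)$ and $m=zu$, and then apply $\langle\,,\rangle$. By Proposition \ref{prop:J}, for all $g_j\in E_d$ and all $u\in F_d$ with $\tau(u)=0$ we obtain
\begin{equation}\label{eq:key}
|u|^2+\sum_{j=1}^l|g_j|^2=|u+wg|^2+\sum_{j=1}^b|h_j|^2,\qquad g\in E_{d-1},\quad h_j\in E_d .
\end{equation}

\begin{definition}
A pair of positive integers $(r,r')$ is \emph{balanced} for $f$ if $r\ge2$ in case $\kappa(f)>0$, and $r'\ge2$ in case $\kappa(f)<0$.
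\end{definition}

\begin{cor}\label{cor:balanced}
If $(r,r')$ is balanced for $f$ and $f\in\Sigma(r,\infty,r')$, then $f\in\Sigma(r,b,r')$.
\end{cor}
\begin{proof}
Write $f$ as in \eqref{eq:rep} with $r$ forms $u_i$ and $r'$ forms $v_k$, some possibly zero. By \eqref{eq:kappa} we can rotate these lists so that $\tau(u_1)=-\tau(v_1)$. Apply \eqref{eq:key} to $u=u_1+v_1$, and replace $u_1,v_1$ by $(u+wg)^+,(u+wg)^-$.
\end{proof}

\begin{cor}\label{cor:circle}
If $d\ge4$, then $\Sigma(\infty,b,r')=\Sigma(a,b,r')$ and $\Sigma(r,b,\infty)=\Sigma(r,b,a-1)$.
\end{cor}
\begin{proof}
Fix a sign $\eps$. The ring $F^+$ is free over $\R[p^2,q]$ on the monomials $c^j$ and $pc^j$, which have distinct degrees. So the $\R[p^2,q]$-module $M$ generated by $F_d^\eps,F_{d-2}^\eps,\dots$ is free and has codimension at most one in $F^\eps_{d+2}$. Its rank is $\dim F_d^\eps/qF_{d-2}^\eps$, which is $a$ or $a-1$ according to $\eps$.

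Since $b\ge2$, we can rotate $g_1,\dots,g_b$ so that $m=(wJg_1)^\eps$ lies in $M$. For $v\in F_{d-2}^\eps$ we have
\[
|g_1+Jzv|^2=|g_1|^2+\langle 2m+q^2v,v\rangle .
\]
Now apply Lemma \ref{lem:absorb} with $(s,t)=(p^2,q)$ to the squares in the block $Q_\eps$.
\end{proof}

\subsection{Forms of constant inertia}

The forms not covered by Corollary \ref{cor:balanced} will turn out to be those in the next proposition.

\begin{prop}\label{prop:constant}
Let $d\ge4$ and let $f\in F_{2d}^+$ be SOS. Suppose that $\Gamma$ has the same inertia $(r,r')$ at all points of $\K$, and that one of the following holds:
\begin{enumerate}
\item[(A)] $(r,r')=(a,0)$;
\item[(B)] $3\mid d$ and $(r,r')=(1,a-1)$;
\item[(C)] $3\mid d$, $\kappa(f)<0$ and $(r,r')=(a-1,1)$.
\end{enumerate}
Let $\eps$ be $+$ in cases (A) and (C), and $-$ in case (B). Then $f=f_0+\sum_i|qv_i|^2$ with $f_0\in\Sigma(r,b,r')$ and $v_i\in F_{d-2}^\eps$.
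\end{prop}
\begin{proof}
Let $n=\max(r,r')\ge2$. This is the number of eigenvalues of $\Gamma$ of sign $\eps$.

\emph{Step 1: a slice of $\K$.} In cases (A) and (B), let $\mathcal K=\K$. In case (C), let $\gamma(Q)$ be the last column of $\Gamma(Q)$, which belongs to $z^d$, and let $\alpha(Q)=\sum_k\tau(v_k)^2$. Both are linear in $Q$. Choose $\gamma_0\in\gamma(\K)$ of maximal Euclidean norm. Let $\mathcal K$ be the set of minimizers of $\alpha$ on $\{Q\in\K:\gamma(Q)=\gamma_0\}$. In all cases $\mathcal K$ is an affine slice of $\K$, and it is closed under exchanges because these do not increase $\alpha$.

We claim that for $Q\in\mathcal K$ the image of $\range Q_\eps$ in $\R^a$ has dimension $n$. The inertia of $\Gamma(Q)$ makes this dimension at least $n$. It can be larger only in case (C), where the image would be all of $\R^a$. Since $\kappa(f)<0$, some $v\in\range Q_-$ has $\tau(v)\ne0$. We could then find $u\in\range Q_+$ with $\widehat u=-\widehat v$, and the exchange along $u+v$ would decrease $\alpha$. This proves the claim.

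\emph{Step 2: fixing the range of one block.} Consider all decompositions $Q+S$ of elements of $\mathcal K$ in which $Q$ and $S$ are PSD and $S$ is supported on $qF_{d-2}^\eps$. Fix such an $S$ of maximal trace. It represents a form $\sum_i|qv_i|^2$, and we let $f_0=f-\sum_i|qv_i|^2$. Put
\[
\mathcal K_0=\{Q\succeq0:Q+S\in\mathcal K\}.
\]
This is a nonempty affine slice of $K_{f_0}^{S_3}$, again closed under exchanges. By the maximality of $S$, every $Q\in\mathcal K_0$ has $\range Q_\eps\cap qF_{d-2}^\eps=0$. Step 1 then shows that $Q_\eps$ has rank $n$. Since $\mathcal K_0$ is convex, all these blocks $Q_\eps$ have the same range $V$. This has the following consequence.
\begin{quote}
$(*)$ Let $Q\in\mathcal K_0$, and let $Q'$ be a triple whose two blocks other than $Q'_\eps$ are PSD. If $(1-\theta)Q+\theta Q'\in\mathcal K_0$ for small $\theta>0$, then $Q'\in\mathcal K_0$.
\end{quote}
Indeed, the linear equations of $\mathcal K_0$ hold on the whole segment from $Q$ to $Q'$, and the $\eps$-block stays supported on $V$. It cannot become singular on $V$, because the first point where it did would lie in $\mathcal K_0$.

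\emph{Step 3: absorption.} Take a reduced $Q\in\mathcal K_0$. As $\Gamma(S)=0$, its blocks $Q_+$ and $Q_-$ have ranks $r$ and $r'$. We choose a nonzero $u\in\range Q_F$ with $\tau(u)=0$ as follows. In cases (A) and (B) we take $u\in V$. In case (C) we require $\widehat u\perp\gamma_0$, which is possible because $\range Q_F$ has dimension $a\ge3$. If $u\in V$, let $N>0$ be arbitrary. If $u\notin V$, we are in case (C); we scale $u$ so that $Q_-=u^-(u^-)^T$ and let $N=1$.

Apply \eqref{eq:key} to $Nu$ and to the forms $g_j$ of $Q_E$. Define $Q^N$ by
\[
Q^N_E=\sum_{j=1}^bh_jh_j^T,\qquad Q^N_\pm=Q_\pm-N^2u^\pm(u^\pm)^T+(Nu+wg)^\pm\big((Nu+wg)^\pm\big)^T .
\]
This triple represents $f_0$, and its blocks other than $Q^N_\eps$ are PSD. Also $(1-\theta)Q+\theta Q^N$ is PSD for small $\theta>0$. In cases (A) and (B) it therefore lies in $\mathcal K_0$.

In case (C), formula \eqref{eq:gamma} shows that $\gamma$ takes the value
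\[
\gamma_0+\tfrac12\theta N\,\tau((wg)^*)\,\widehat u
\]
at this point. Here $\widehat u\ne0$ is orthogonal to $\gamma_0$, so the maximality of $|\gamma_0|$ forces $\tau((wg)^*)=0$. Since also $\tau(wg)=0$, we get $\tau((wg)^-)=0$. Thus neither $\gamma$ nor $\alpha$ changes, and again the point lies in $\mathcal K_0$. By $(*)$, we have $Q^N\in\mathcal K_0$ in all cases.

If $u\notin V$, then $Q^1$ has type at most $(a-1,b,1)$ and we are done. If $u\in V$, let $N\to\infty$. By \eqref{eq:absorb} and the compactness of $\mathcal K_0$, the product $(2Nzu+J^2g)\,g$ stays bounded in the symmetric algebra. Its first factor tends to infinity because $zu\notin JE$. For polynomials of bounded degree, the norm of a product is at least a positive constant times the product of the norms. Hence $g\to0$. A limit point of $Q^N$ then has the same block of sign $-\eps$ as $Q$, so its type is at most $(r,b,r')$.
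\end{proof}

\subsection{A boundary argument}

In cases (A) and (B), Corollary \ref{cor:circle} absorbs the squares $|qv_i|^2$. For case (C) we use second order conditions at the boundary of a set of short sums of squares, as in \cite{BDS}, and differentiate the tangent functional along that boundary, as in \cite{Zhu}. The next lemma plays a role similar to the binary index lemma of \cite{Zhu}.

A linear functional $\ell$ on $F_{2d}^+$ gives a symmetric form $B(x,y)=\ell(\langle x,y\rangle)$ on each of $E_d$ and $F_d$. We denote the radicals by $W_E$ and $W_F$. In this subsection we also use the abstract complexifications of these spaces, without changing notation. All pairings are extended bilinearly, and a bar conjugates coefficients. A vector $x$ is \emph{nonpositive} if $B(x,\bar x)\le0$.

\begin{lemma}\label{lem:winding}
If $B$ is not PSD on $E_d$, then there are a nonzero complex linear combination $L$ of $p$ and $J$ and a nonpositive complex vector $x\in E_d\setminus W_E$ such that $B(x,LE_{d-1})=0$.
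\end{lemma}
\begin{proof}
The Hermitian form $B(x,\bar y)$ on $E_d/W_E$ is nondegenerate, with $\nu\ge1$ negative eigenvalues. Suppose the lemma fails. Then the orthogonal complement of the image of $LE_{d-1}$ is positive definite for every $L$. Hence the form
\[
B(Lg,\overline{Lh})=\ell(\langle L\bar Lg,\bar h\rangle)
\]
on $E_{d-1}$ has exactly $\nu$ negative eigenvalues. Its matrix is real, since $L\bar L$ is real.

Take $L_\zeta=(J-ip)+\zeta(J+ip)$ for $|\zeta|\le1$. The negative eigenspaces form a real vector bundle over the disc, so they have a continuous real basis $g_1(\zeta),\dots,g_\nu(\zeta)$. Let $\pi$ be the orthogonal projection of $E_d/W_E$ onto a fixed real negative definite subspace of dimension $\nu$. It is injective on every negative definite subspace. Therefore
\[
\Delta(\zeta)=\det\big(\pi L_\zeta g_1(\zeta),\dots,\pi L_\zeta g_\nu(\zeta)\big)
\]
has no zero on the disc. For $\zeta=e^{2i\theta}$ we have $L_\zeta=2e^{i\theta}(J\cos\theta-p\sin\theta)$, so $\Delta$ is $e^{i\nu\theta}$ times a nonvanishing real function. The argument of $\Delta$ thus has nonzero increment along the boundary circle, a contradiction.
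\end{proof}

We also need Pontryagin's theorem \cite[Section 5.12]{GLR}: \emph{an operator on a finite-dimensional complex space that is self-adjoint for a nondegenerate Hermitian form with $\nu$ negative eigenvalues has an invariant subspace of dimension $\nu$ on which the form is negative semidefinite.}

\begin{prop}\label{prop:boundary}
Let $d=3e$ with $e\ge2$, so that $b=e$. Put $X=\Sigma(e,b,1)$ and $D=\Sigma(e-1,\infty,1)$. If $f_0\in X\cup D$ and $\kappa(f_0)<0$, then $f_0+(qv)^2\in X\cup D$ for all $v\in F_{d-2}^+$.
\end{prop}
\begin{proof}
Put $\delta=(qv)^2=|Jzv|^2$. Then $D+\R_{\ge0}\delta\subset D$ and $\kappa(\delta)=0$. So we may assume $f_0\in X$. The set $X$ is the image of the map $\phi(U)=\langle U,U\rangle$ on tuples
\[
U=(u_1,\dots,u_e,g_1,\dots,g_b,u_-)\in(F_d^+)^e\times E_d^b\times F_d^- ,
\]
where tuples are paired entry by entry and summed.

We first check that $X$ is the closure of its interior. Choose the $u_i$ and $u_-$ so that their images form a basis of $\R^a$ and $\sum\tau(u_i)^2>\tau(u_-)^2$, and let $Q_E$ be positive definite. The map from $(u_1,\dots,u_e,Q_E,u_-)$ to forms is a submersion there. Indeed, a functional that annihilates the image of the differential has $B=0$ on $E_d$, and hence on $wE_{d-1}$. It also has $u_i,u_-\in W_F$. So $B=0$ on $F_d$ too, and the functional is zero. By Corollary \ref{cor:balanced}, $X$ has an interior point. The regular points of $\phi$ are then dense, which gives the assertion.

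\emph{Step 1: the boundary.} Suppose that $f_0+\delta\notin X\cup D$. After moving $f_0$ slightly, we find a small open piece $\Pi$ of an affine hyperplane transversal to $\delta$ such that $\Pi\subset\operatorname{int}X$, $\kappa<0$ on $\Pi$, and $\Pi+\delta$ misses $X\cup D$. For $y\in\Pi$, let $T(y)$ be the largest $t\in[0,1]$ with $y+t\delta\in X$. Then $0<T(y)<1$ and $y+T(y)\delta\notin D$. Choose a preimage $U(y)$ of this point under $\phi$, semialgebraically in $y$. After shrinking $\Pi$, both $T$ and $U$ are smooth.

Set $\psi(y+t\delta)=T(y)-t$. Its differential at $y+t\delta$ is a functional $\ell_y$ that does not depend on $t$. Since $\ell_y(\delta)=-1$, the form $B$ of $\ell_y$ has a negative direction in $F_d^+$ and one in $E_d$. The function $\psi\circ\phi$ has a local minimum at $U(y)$, so the entries of $U(y)$ lie in the radicals. We shrink $\Pi$ so that $\dim W_E$ and the rank of $g_1,\dots,g_b$ over $\R[p,J]$ are constant.

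At a given $y$, let $\mathcal T\subset F_{2d}^+\otimes\C$ be the common kernel of the directional derivatives $\dot\ell$ of $\ell_y$. For a smooth section $m(y)$ of $W_E$ and a fixed $x\in E_d$ we have
\begin{equation}\label{eq:derivative}
\dot\ell(\langle m,x\rangle)=-B(\dot m,x).
\end{equation}
In particular $\langle W_E,W_E\rangle\subset\mathcal T$. We will contradict the following fact.
\begin{quote}
$(**)$ If a complex tuple $h$ has nonpositive entries and $\langle U,h\rangle\in\mathcal T$, then all its entries lie in the radicals.
\end{quote}
To prove it, note that the Hessian of $\psi\circ\phi$ at $U$ is the PSD form
\[
H(h,h')=4\,\psi''(\langle U,h\rangle,\langle U,h'\rangle)+2\sum_iB(h_i,h_i').
\]
If $\langle U,h\rangle\in\mathcal T$, the first term vanishes for every $h'$. Then $H(h,\bar h)\le0$, so $H(h,\cdot)=0$, which is $(**)$.

\emph{Step 2: the $g_j$ are independent over $\R[p,J]$.} Otherwise there is a relation $\sum_j\rho_j(p,J)g_j=0$, where the $\rho_j$ are binary forms of one degree without a common factor. Shrinking $\Pi$, we may choose it smoothly in $y$. At one point of $\Pi$, take $L$ and $x$ from Lemma \ref{lem:winding}. Evaluate the $\rho_j$ at a fixed nontrivial zero of $L$. This gives smooth functions $\lambda_j(y)$, not all zero, with
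\[
m(y):=\sum_j\lambda_j(y)g_j(y)\in LE_{d-1}.
\]
Then $\dot m\in LE_{d-1}$, and $\langle m,x\rangle\in\mathcal T$ by \eqref{eq:derivative}. The tuple with entries $\lambda_jx$ in the positions of the $g_j$, and zeros elsewhere, contradicts $(**)$.

\emph{Step 3: a self-adjoint operator.} Fix $y$. By Step 2 there is a real $L=p-\lambda J$ such that the $g_j$ form a basis of $E_d/LE_{d-1}$. Thus $E_d=W_E+LE_{d-1}$. Put
\[
W'=\{g\in E_{d-1}:Lg\in W_E\},\qquad\mathcal H=E_{d-1}/W',\qquad[g,h]=B(Lg,Lh).
\]
Then $L:\mathcal H\to E_d/W_E$ is an isometry, and $\dim W_E-\dim W'=b$. The identity $B(Jg,Lh)=B(Lg,Jh)$ shows that $JW'\subset W_E$. It also shows that the operator $A$ on $\mathcal H$ defined by $Jg\equiv LAg\pmod{W_E}$ is self-adjoint.

Let $U_F\subset W_F$ be the span of $u_1,\dots,u_e,u_-$. If $u\in U_F$ and $\tau(u)=0$, then $zu\in LE_d+JE_d=LE_d+JW_E$. Write $zu=Lm_1+Jm_2$ with $m_2\in W_E$. For all $h\in E_{d-1}$ we have $0=B(u,wh)=B(m_1,Lh)$. Hence
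\begin{equation}\label{eq:syzygy}
zu=Lm_1+Jm_2\qquad\text{with }m_1,m_2\in W_E .
\end{equation}

The vectors $\widehat u_1,\dots,\widehat u_e,\widehat u_-$ form a basis of $\R^a$. Otherwise $\Gamma$ would have rank at most $e$. As $\kappa<0$, it would have at most $e-1$ positive eigenvalues, and Proposition \ref{prop:reduce} would give $\phi(U)\in D$. Therefore
\[
F_d=U_F\oplus wE_{d-1}.
\]
Reducing \eqref{eq:syzygy} modulo $w$ now shows that the forms $m_1$ span $E_d/JE_{d-1}$. So $E_d=W_E+JE_{d-1}$, and $A$ is invertible. Since $B(wg,wh)=[Ag,Ah]$, multiplication by $w$ induces an isomorphism $\mathcal H\to F_d/W_F$. Writing $\nu_+,\nu_E,\nu_-$ for the numbers of negative eigenvalues of $B$ on $F_d^+,E_d,F_d^-$, we conclude that
\[
\nu_E=\nu_++\nu_->\nu_- .
\]

\emph{Step 4: the contradiction.} Pontryagin's theorem gives an $A$-invariant complex subspace $\mathcal N\subset\mathcal H$ of dimension $\nu_E$ on which $[n,\bar n]\le0$. All vectors in $L\mathcal N$ and in $w\mathcal N$ are nonpositive. Consider
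\[
\mu:W_E\otimes\mathcal N\to(F_{2d}^+\otimes\C)/\mathcal T,\qquad m\otimes n\mapsto\langle m,Ln\rangle .
\]
It vanishes on the image of the map $W'\otimes\mathcal N\to W_E\otimes\mathcal N$ given by $k\otimes n\mapsto Jk\otimes n-Lk\otimes An$. This map is injective: once $A|_{\mathcal N}$ is triangular, its diagonal blocks are the injective maps $J-\lambda'L$ for the eigenvalues $\lambda'$. So $\mu$ has rank at most $b\nu_E$. By $(**)$, it is injective on $\operatorname{span}(g_1,\dots,g_b)\otimes\mathcal N$. This subspace therefore maps onto the image of $\mu$.

Since $\nu_E>\nu_-$, there is a nonzero $n\in\mathcal N$ for which $(wn)^-$ lies in a fixed maximal positive definite subspace of $F_d^-$ modulo the radical. Then $x=(wn)^+$ is nonpositive. It is not in $W_F$, for otherwise $B(wn,\overline{wn})>0$. Since $e\ge2$, there is a nontrivial combination $u=\sum_i\beta_iu_i$ with $\tau(u)=0$. By \eqref{eq:syzygy}, modulo $\mathcal T$,
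\[
\langle u,x\rangle=\langle zu,n\rangle\equiv\mu(m_1\otimes n+m_2\otimes An)\equiv\sum_j\langle g_j,Ln_j\rangle
\]
for some $n_j\in\mathcal N$. The tuple $(\beta_1x,\dots,\beta_ex,-Ln_1,\dots,-Ln_b,0)$ contradicts $(**)$.
\end{proof}

\section{Spectrahedra consisting of one point}\label{sec:point}

Scheiderer \cite{Sch} forces a Gram matrix of rank $d+1$ to be unique by prescribing real zeros. We start from the same idea. The \emph{type} of an $S_3$-module lists the multiplicities of the trivial, standard and alternating representations, and $I(Z)\subset R$ is the ideal of a finite set $Z\subset\mathbb P^2(\R)$.

\begin{ex}\label{ex:octic}
The symmetric cubics $c$ and $c'=p(q-p^2)$ meet in a set $Z$ of nine real points. So $I(Z)_3$ has type $(2,0,0)$, and $I(Z)_4=R_1I(Z)_3$ has type $(2,2,0)$. Consider the octic
\[
f=(p^2+q)(c^2+c'^2).
\]
All its PSD Gram matrices are supported on $I(Z)_4$. An invariant one amounts to an identity $f=p^2A_1(c,c')+qA_2(c,c')$ with binary quadratic forms $A_1,A_2$. Comparing powers of $c$ determines $A_1$ and $A_2$. Hence $\K$ is a single matrix of rank $6$, although Euler's identity writes $f$ as a sum of four squares.
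\end{ex}

\begin{prop}\label{prop:points}
For every $d\equiv1\pmod3$ there are a finite $S_3$-stable set $Z\subset\mathbb P^2(\R)$ and an integer $k$ such that $I(Z)_{d-1}$ has type $(k,0,0)$ and $I(Z)_d$ has type $(k,b,a-k)$.
\end{prop}
\begin{proof}
We pass from $d$ to $d+6$ and maintain two more conditions. First, $|Z|=\dim R_d-(d+2)$. Second, points of $Z$ with $p=0$ occur only for even $d$, and they satisfy $c=0$. For $d=1$ take $Z=\emptyset$, and for $d=4$ use Example \ref{ex:octic}.

Let $Y$ be a finite stable subset of a circle $p=1$, $z=\rho e^{i\theta}$ that misses $Z$. Let $T_n(Y)$ be the space of trigonometric polynomials of degree at most $n$ that vanish on $Y$. Multiplication by $q-\rho^2p^2$ and restriction to the circle give an exact sequence of $S_3$-modules
\begin{equation}\label{eq:circle}
0\to I(Z)_{n-2}\to I(Z\cup Y)_n\to T_n(Y).
\end{equation}
We add three such sets, each on a circle missing the earlier points.

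Let $Y_1$ consist of the $2d+4$ zeros of $\sin(d+2)\theta$. Then $T_{d+1}(Y_1)=0$, and $T_{d+2}(Y_1)$ has type $(0,0,1)$. Let $Y_2$ be given by $e^{i(2d+7)\theta}=1$. Then $T_{d+3}(Y_2)=0$. The space $T_{d+4}(Y_2)$ is spanned by the real and imaginary parts of $e^{i(d+4)\theta}-e^{-i(d+3)\theta}$, so it has type $(0,1,0)$. For $Z_2=Z\cup Y_1\cup Y_2$, the sequence \eqref{eq:circle} gives
\[
\dim I(Z_2)_{d+4}\le d+5=\dim R_{d+4}-|Z_2| .
\]
Thus $Z_2$ imposes independent conditions in degree $d+4$.

The form $z^{d+5}+w^{d+5}$ is symmetric, and it is divisible by $c$ if $d$ is even. By interpolating and averaging, we find $h\in F_{d+4}^+$ such that $g=z^{d+5}+w^{d+5}-ph$ vanishes on $Z_2$. On a large circle $g$ has $2d+10$ simple zeros. Let $Y_3$ be this set of zeros. Then $T_{d+5}(Y_3)=\R g$, and $T_{d+6}(Y_3)=R_1g$ has type $(1,1,0)$.

Put $Z'=Z_2\cup Y_3$, so that $|Z'|=\dim R_{d+6}-(d+8)$. By \eqref{eq:circle}, $I(Z')_{d+5}$ has type $(k+1,0,0)$, and $I(Z')_{d+6}$ has type at most $(k+1,b+2,a-k+1)$. The latter space has dimension at least $d+8$, so equality holds.
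\end{proof}

The forms in $I(Z)_d$ may still satisfy invariant quadratic relations. We remove these by a deformation, using two facts about Gorenstein ideals $I\subset R$ of height three.
\begin{enumerate}
\item[(i)] By Buchsbaum and Eisenbud \cite{BE}, a multiplication on the minimal resolution $0\to P_3\to P_2\xrightarrow{\partial}P_1\to R$ of $R/I$ identifies $P_2$ with $\operatorname{Hom}(P_1,P_3)$ so that $\partial$ is alternating. The outer maps are given by its submaximal Pfaffians. The complex built in this way from any alternating map is a resolution, provided that the Pfaffians generate an ideal of height three.
\item[(ii)] The natural map $\Sym^2_R(I)\to I^2$ is an isomorphism \cite[Proposition 2.8]{HSV}; see also \cite{HoSV}.
\end{enumerate}

\begin{theorem}\label{thm:sharp}
For every $d\ge1$ there is a symmetric SOS form $f$ of degree $2d$ such that $\K$ is a single matrix, of rank $a+2b$.
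\end{theorem}
\begin{proof}
For $d=1$ take $f=p^2+q$. Let $d\ge2$. If $d\equiv1\pmod3$, take $Z$ and $k$ from Proposition \ref{prop:points}. Otherwise let $k=0$, and let $Z$ consist of the points with nonnegative integer coordinates summing to $d-1$. This triangular grid is an interpolation set for forms of degree $d-1$, so $I(Z)_{d-1}=0$ and $\dim I(Z)_d=d+1$. In both cases $\dim I(Z)_d=a+2b$.

Let $\ell\in R_{2d}^*$ be the sum of the evaluations at unit vectors representing the points of $Z$. Let $I$ be its Gorenstein ideal, so $I_j=\{h\in R_j:\ell(hR_{2d-j})=0\}$. Since $\ell$ is a sum of evaluations, $I_j=I(Z)_j$ for $j\le d$.

Choose the resolution in (i) equivariantly. Its multiplication is a comparison map from the symmetric square of the resolution, and it can be averaged over $S_3$. Then $\partial$ is an invariant element of degree zero in $\bigwedge^2P_1\otimes P_3^*$. Let $G_j$ and $H_j$ be the $S_3$-modules of generators of degree $j$ of $P_1$ and $P_2$. Since $I_{d-1}$ consists of symmetric forms, we have $G_j=0$ for $j<d-1$, and $G_{d-1}=I_{d-1}$. Symmetric forms have no nontrivial linear syzygies, because $p,z,w$ have different weights. So $H_j=0$ for $j\le d$.

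Suppose that $d\equiv1\pmod3$. We count invariants in the exact sequence
\[
0\to H_{d+1}\to(R_2\otimes G_{d-1})\oplus(R_1\otimes G_d)\oplus G_{d+1}\to I_{d+1}\to0 .
\]
The module $G_d$ has type $(0,b-k,a-k)$, so the first two middle summands contribute $2k+(b-k)$. Gorenstein duality gives
\[
\dim I_{d+1}^{S_3}=\dim F_{d+1}^+-(\dim F_{d-1}^+-k)=b+k .
\]
Hence $\dim H_{d+1}^{S_3}=\dim G_{d+1}^{S_3}$. The constant block $H_{d+1}\to G_{d+1}$ of an alternating map corresponds to the summand $G_{d+2}\otimes G_{d+1}$ of $\bigwedge^2P_1$, so it can be any equivariant map. We perturb this block of $\partial$ slightly to obtain an invariant alternating map $\partial'$ for which
\begin{equation}\label{eq:block}
H_{d+1}^{S_3}\to G_{d+1}^{S_3}\quad\text{is injective.}
\end{equation}
If $d\not\equiv1\pmod3$, we let $\partial'=\partial$.

The Pfaffians of $\partial'$ still have no common projective zero. By (i) they generate an $S_3$-stable Gorenstein ideal $I'$ with the same graded character as $I$. It is the ideal of an invariant functional $\ell'$ close to $\ell$. The quadratic forms $\ell(h^2)$ and $\ell'(h^2)$ on $R_d$ have the same rank, so the second is also PSD. Its kernel is $I'_d=(P_1)_d$.

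We claim that multiplication $\Sym^2_\R(I'_d)^{S_3}\to R_{2d}$ is injective. Let $\xi$ be in its kernel, and let $\xi'$ be the image of $\xi$ in $\Sym^2_R(P_1)_{2d}$. By (ii),
\[
\xi'\in\big(\partial'(P_2)\cdot P_1\big)_{2d}=\partial'(H_{d+1})\cdot G_{d-1}.
\]
If $k=0$, this space is zero. Otherwise, since $\xi'$ is invariant and $S_3$ acts trivially on $G_{d-1}$, we may replace $H_{d+1}$ by $H_{d+1}^{S_3}$. But $\xi'$ has no component in $G_{d+1}\otimes G_{d-1}$, so \eqref{eq:block} gives $\xi'=0$. The kernel of $\Sym^2_\R((P_1)_d)\to\Sym^2_R(P_1)$ is $\bigwedge^2R_1\otimes\bigwedge^2G_{d-1}$, which contains no invariants. Hence $\xi=0$.

Finally, let $f$ be the sum of the squares of a basis of $I'_d$ that is orthonormal for an invariant inner product. Since $\ell'(f)=0$, every PSD Gram matrix of $f$ is supported on $I'_d$. By the claim, only one of them is invariant, and its rank is $\dim I'_d=a+2b$.
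\end{proof}

\section{Symmetric Ternary Forms}\label{sec:main}

\subsection{Quartics and Sextics}

In low degrees there is not always room for a balanced pair. We restrict instead to the line $x_2=x_3$, by putting $p=1$ and $z=w=x$. Denote the restriction of $f$ by $\tilde f(x)$. For symmetric $f$ it has no linear term.

\begin{prop}\label{prop:quartic}
Every symmetric SOS quartic lies in $\Sigma(1,1,0)$.
\end{prop}
\begin{proof}
Restriction is injective on $F_4^+$. It maps $F_2^+$ onto $\operatorname{span}(1,x^2)$ and $E_2$ onto $\operatorname{span}(x,x^2)$. Write $\tilde f=h_1^2+h_2^2$, rotated so that $h_2(0)=0$. If $h_1(0)\ne0$, then $h_1'(0)=0$. If $h_1(0)=0$, a second rotation achieves $h_1'(0)=0$. Now lift $h_1$ to $F_2^+$ and $h_2$ to $E_2$.
\end{proof}

\begin{theorem}\label{thm:sextic}
Every symmetric SOS sextic $f$ lies in $\Sigma(1,1,1)\cup\Sigma(2,1,0)$. For generic such $f$, the minimal rank in $\K$ is exactly $4$.
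\end{theorem}
\begin{proof}
Restriction identifies $F_3^+=\operatorname{span}(p^3,pq,c)$ with $\operatorname{span}(1,x^2,x^3)$, and $E_3=\operatorname{span}(p^2z,pw^2,qz)$ with $\operatorname{span}(x,x^2,x^3)$. Its kernel on the seven-dimensional space $F_6^+$ is spanned by $q^3-c^2=\frac14|z^3-w^3|^2$.

Let $G$ be a PSD Gram matrix of $\tilde f$ in the basis $1,x,x^2,x^3$ whose diagonal entry $G_{xx}$ is positive. Note that $G_{1x}=0$. Completing the square in the coordinate $x$ splits $G$ into one square from $\operatorname{span}(x,x^2,x^3)$ and a PSD matrix of rank $\operatorname{rank}G-1$ on $\operatorname{span}(1,x^2,x^3)$. Lifting both parts gives
\[
f=\sigma(G)+|g(G)|^2+t(G)(q^3-c^2).
\]
Here $\sigma(G)$ is a sum of $\operatorname{rank}G-1$ squares from $F_3^+$, $g(G)\in E_3$, and the real number $t(G)$ is continuous in $G$.

By closedness we may assume that $f$ is generic. Then $\K$ contains a positive definite matrix. Rotate its forms $g_j$ so that only $g_1$ involves $p^2z$. The others lie in $JE_2$, and $|Jg|^2=|wg|^2$ moves their squares into $Q_F$. Restricting the result gives a matrix $G_0$ as above with $t(G_0)\ge0$.

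The polynomial $\tilde f$ also has a PSD Gram matrix $G_1$ of rank at most $2$. We have $(G_1)_{xx}>0$, because sums of two squares from $\operatorname{span}(1,x^2,x^3)$ form a set of dimension at most $5$, while $\tilde f$ is generic in a space of dimension $6$. If $t(G_1)\ge0$, then $f\in\Sigma(1,1,1)$.

Otherwise $t$ vanishes between $G_0$ and $G_1$, so $f=\sigma+|g|^2$. The products of two of $p^3,pq,c$ are the six monomials of degree $6$ in $p,q,c$ other than $q^3$. Hence, for every real $\lambda$, the form $f-|g+\lambda pw^2|^2$ has a unique Gram matrix over $F_3^+$. This matrix is PSD for $\lambda=0$ and not for large $\lambda$. For some $\lambda$ it is PSD and singular, so $f\in\Sigma(2,1,0)$.

The matrices of the four types $(3,0,0)$, $(2,0,1)$, $(1,1,0)$, $(0,1,1)$ of rank $3$ form sets of dimensions $6,6,6,4$. As $\dim F_6^+=7$, a generic $f$ has no invariant Gram matrix of rank at most $3$. This recovers the lower bound of \cite{HHS}.
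\end{proof}

\subsection{Arbitrary Degree}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $d\ge1$, and let $f\in\R[x_1,x_2,x_3]_{2d}$ be symmetric and SOS. Then $\K$ has an extreme point whose type $(r_+,r_E,r_-)$ satisfies
\[
r_++r_-\le\lfloor d/3\rfloor+1,\qquad r_E\le\lceil d/3\rceil .
\]
For every $d$ there is an $f$ such that $\K$ is a single matrix attaining both bounds. Consequently
\[
\max_f\ \min_{Q\in\K}\operatorname{rank}Q=\begin{cases}d+1&\text{if }d\equiv0,2\pmod3,\\ d+2&\text{if }d\equiv1\pmod3,\end{cases}
\]
and the maximum is attained on a nonempty open set of symmetric forms.
\end{theorem}
\begin{proof}
It suffices to find some $Q\in\K$ that obeys the bounds. The extreme points of the smallest face containing $Q$ have their ranges inside that of $Q$, so they obey the bounds too. For $d=1$ every $Q$ will do. For $d=2,3$, use Proposition \ref{prop:quartic} and Theorem \ref{thm:sextic}.

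Let $d\ge4$. Then $a\ge2$, and $a\ge3$ if $3\mid d$. The forms that satisfy the claim form a closed set, so we may assume $\kappa(f)\ne0$ when $3\mid d$. If $f\in\Sigma(r,\infty,r')$ for a balanced pair with $r+r'\le a$, then Corollary \ref{cor:balanced} finishes the proof. Assume that there is no such pair.

Let $Q\in\K$ be reduced. Then $r_++r_-\le a$ and $r_-\le a-1$. By \eqref{eq:kappa}, we have $r_+\ge1$ if $\kappa(f)>0$, and $r_-\ge1$ if $\kappa(f)<0$. The pair $(r_+,r_-)$ cannot be increased to a balanced pair with sum at most $a$. This leaves the following possibilities.
\begin{center}
\begin{tabular}{c|c|c|c}
 & $3\nmid d$ & $3\mid d$, $\kappa(f)>0$ & $3\mid d$, $\kappa(f)<0$\\ \hline
$(r_+,r_-)$ & $(a,0)$ & $(a,0)$ or $(1,a-1)$ & $(a-1,1)$
\end{tabular}
\end{center}
In each case $r_++r_-=a$. By Proposition \ref{prop:reduce}, $\Gamma$ is nonsingular on the convex set $\K$, so it has constant inertia $(r,r')$ there. Proposition \ref{prop:constant} gives $f=f_0+\sum_i|qv_i|^2$ with $f_0\in\Sigma(r,b,r')$.

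In cases (A) and (B), Corollary \ref{cor:circle} shows that $f\in\Sigma(r,b,r')$. In case (C) we add the squares one at a time. Proposition \ref{prop:boundary} gives $f\in\Sigma(a-1,b,1)\cup\Sigma(a-2,\infty,1)$. The second set is excluded because $(a-2,2)$ is balanced for $f$. This proves the bounds.

The single matrix in Theorem \ref{thm:sharp} has rank $a+2b$, so it attains both bounds. The number $a+2b$ equals $d+2$ if $d\equiv1\pmod3$ and $d+1$ otherwise. Finally, the forms with an invariant PSD Gram matrix of smaller rank form a closed proper subset of the cone of symmetric SOS forms. That cone is the closure of its interior, which gives the last assertion.
\end{proof}

\begin{cor}
If $d\ge4$ and $d\equiv1\pmod3$, then for a nonempty open set of symmetric SOS forms $f$ of degree $2d$, no matrix of minimal rank in $K_f$ lies in $\K$.
\end{cor}
\begin{proof}
By \cite[Theorem 1.1]{Zhu}, $K_f$ always contains a matrix of rank at most $d+1$. On the open set of Theorem \ref{thm:main}, every matrix in $\K$ has rank at least $d+2$.
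\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS}
G. Blekherman, A. Dunbar, and R. Sinn.
\newblock Pythagoras numbers for ternary forms.
\newblock arXiv:2410.17123, 2024.

\bibitem{BPSV}
G. Blekherman, D. Plaumann, R. Sinn, and C. Vinzant.
\newblock Low-rank sum-of-squares representations on varieties of minimal degree.
\newblock {\em Int. Math. Res. Not. IMRN}, (1):33--54, 2019. arXiv:1606.04387.

\bibitem{BE}
D.~A. Buchsbaum and D. Eisenbud.
\newblock Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3.
\newblock {\em Amer. J. Math.}, 99(3):447--485, 1977.

\bibitem{CLR}
M.-D. Choi, T.~Y. Lam, and B. Reznick.
\newblock Sums of squares of real polynomials.
\newblock In {\em Proc. Sympos. Pure Math.}, volume 58, part 2, pages 103--126. Amer. Math. Soc., 1995.

\bibitem{GP}
K. Gatermann and P.~A. Parrilo.
\newblock Symmetry groups, semidefinite programs, and sums of squares.
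\newblock {\em J. Pure Appl. Algebra}, 192:95--128, 2004.

\bibitem{GLR}
I. Gohberg, P. Lancaster, and L. Rodman.
\newblock {\em Indefinite Linear Algebra and Applications}.
\newblock Birkh\"auser, Basel, 2005.

\bibitem{HHS}
A. Heaton, S. Ho\c sten, and I. Shankar.
\newblock Symmetry adapted Gram spectrahedra.
\newblock arXiv:2004.09641, 2020.

\bibitem{HSV}
J. Herzog, A. Simis, and W.~V. Vasconcelos.
\newblock Koszul homology and blowing-up rings.
\newblock In {\em Commutative Algebra (Trento, 1981)}, pages 79--169. Dekker, New York, 1983.

\bibitem{HoSV}
J. Hong, A. Simis, and W.~V. Vasconcelos.
\newblock Ideals generated by quadrics.
\newblock arXiv:1401.4710, 2014.

\bibitem{Leep}
D.~B. Leep.
\newblock Sums of squares of polynomials and the invariant $g_n(R)$.
\newblock Preprint, 2006.

\bibitem{Sch}
C. Scheiderer.
\newblock Sum of squares length of real forms.
\newblock {\em Math. Z.}, 286:559--570, 2017.

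\bibitem{Zhu}
W. Zhu, S. Cui, J. Wei, K. Zou, and P. Nie.
\newblock Pythagoras numbers of ternary forms.
\newblock arXiv:2612.05189, 2026.

\end{thebibliography}

\end{document}
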